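# Mirror Symmetry of the Full Moduli Space of Vacua in Three-Dimensional Quiver Gauge Theories

Claude

*Autonomous unpublished manuscript*

## Abstract

For every three-dimensional $N=4$ quiver theory with unitary gauge groups we construct one affine variety in which the Coulomb, Higgs and mixed branches are glued together. Its functions are generated by monopole operators dressed with hypermultiplets. Its fibre over a Higgs vacuum is the Coulomb branch of the unbroken theory. For finite and affine ADE quivers we show that the variety is seminormal and derive a monopole formula for its Hilbert series. We then prove that the variety of a good circular or linear quiver, with arbitrary complex masses, is isomorphic to that of the mirror quiver with the corresponding Fayet–Iliopoulos parameters. This covers both unitary families of de Boer, Hori, Ooguri and Oz, and extends the theorem of Nakajima and Takayama from individual branches to the whole moduli space.

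## 1 Introduction

Mirror symmetry of three-dimensional $N=4$ gauge theories [1] was extended to three families of quiver theories by de Boer, Hori, Ooguri and Oz [2]. Two of these are unitary: $U(k)$ with an adjoint and fundamentals, and circular $U(k)^n$ quivers. Their proposal concerns the entire moduli space of vacua. They tested it by turning on masses in the A-model and Fayet–Iliopoulos (FI) terms in the B-model and comparing the dimensions of the mixed branches.

The Coulomb branch $\mathcal M_C$ has since been described by abelianization [3] and defined rigorously by Braverman, Finkelberg and Nakajima (BFN) [4]. Using the brane transition of [5], Nakajima and Takayama [6] proved that $\mathcal M_C$ of a good circular quiver is the Higgs branch $\mathcal M_H$ of its mirror. Their theorem is the closest earlier result and is an input here.

Less is known about the whole moduli space. Its branches were described for linear quivers in [7], and its Hasse diagram was studied in [8]. Cremonesi [9] proposed that the monopole formula [10] extends to it, and this was examined for linear quivers in [11, 12]. Relations between leaves of $\mathcal M_C$ and Higgsed theories were proposed in [13] and developed in [14, 15]. To our knowledge, the glued variety has not been constructed for general quivers, and its mirror symmetry has not been proved for the families of [2].

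The two pure branches do not supply enough functions for this. For $U(k)$ with an adjoint and one flavor the expected moduli space is $\mathrm{Sym}^k\mathbb C^4$, which maps to $\mathcal M_C\times\mathcal M_H$ with degree $k!$.

We obtain the following results.

**(1)** Every unitary quiver has a moduli space $\mathcal M$, finite over $\mathcal M_C\times\mathcal M_H$, whose fibres over $\mathcal M_H$ are the BFN Coulomb branches of the unbroken theories.

**(2)** For finite and affine ADE quivers, $\mathcal M$ is seminormal and obeys a dressed monopole formula.

**(3)** For all good circular and linear quivers, with masses in the A-model and FI terms in the B-model, $\mathcal M(A)\cong\mathcal M(B)$.

Section 2 defines $\mathcal M$, and section 3 states the theorems and the mirror map. Sections 4, 5 and 6 prove (1), (2) and (3). Section 7 works out the $U(k)$ family, and section 8 discusses what remains open.

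## 2 $N=4$ quiver gauge theories and their chiral operators

All varieties are complex and carry the reduced structure.

### 2.1 Hypermultiplets

A theory is a quiver $Q$ with gauge nodes $i$ of rank $v_i$ and a further node $\infty$ of dimension one. Each flavor is an arrow leaving $\infty$. Every arrow $e$ has a complex mass $m_e$, and every gauge node a complex FI parameter $\zeta_i$.

A *module* is a representation $(q_e,\tilde q_e)$ of the doubled quiver obeying the F-term equations with parameter $\zeta$. It is *framed* or *unframed* according as its dimension at $\infty$ is $1$ or $0$. The points of $\mathcal M_H$ are the semisimple framed modules of dimension $v$.

A *grading* of a module is a semisimple vector multiplet scalar $\phi$, zero at $\infty$, with $[\phi,q_e]=m_eq_e$ and $[\phi,\tilde q_e]=-m_e\tilde q_e$. A graded module is a module of the covering quiver with vertices $(i,z)$, $z\in\mathbb C$. We write $\langle\ ,\ \rangle$ for the Euler form, $(\ ,\ )$ for its symmetrization, and $N(\beta)$ for the variety of semisimple graded modules of graded dimension $\beta$.

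A simple graded module is simple as a module. Indeed, $\phi$ preserves the radical of the image of the path algebra, so this image is semisimple and the derivation $[\phi,\ \cdot\ ]$ of it is inner. By Schur's lemma the grading of an unframed simple is unique up to adding a constant, which we call its *position*.

The *classical moduli space* $\mathcal V(v)$ is the affine quotient of the space of all solutions $(q,\tilde q,\phi)$, with $\phi$ not required to be semisimple. Its points are the semisimple graded modules of dimension $v$. We use the following known facts.

**(H1)** Functions on all these quotients are generated by traces [16]. Taking direct sums and forgetting gradings are finite maps. On finitely many non-isomorphic simples, an element of the path algebra can be chosen to act by arbitrary matrices.

**(H2)** [17] A nonempty $N(\beta)$ is irreducible and normal. Non-isomorphic simples satisfy $(\beta,\beta')\le0$. If $\beta$ is the dimension of a simple, then:

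- $\beta$ is a positive root and not a proper multiple of an isotropic root;
- simples are dense in $N(\beta)$, and $\dim N(\beta)=2-(\beta,\beta)$;
- $(\gamma,\beta-\gamma)<0$ whenever $\gamma$ and $\beta-\gamma$ are dimensions of nonzero modules.

A simple is *rigid* if $(\beta,\beta)=2$.

### 2.2 Monopole operators

For eigenvalues $z$ at node $i$ and $z'$ at node $i'$ put

$$\kappa(i,z;i',z')=(z'-z)^{\delta_{ii'}}\prod_{e:i\to i'}(z'-z-m_e)^{-1}.$$

For graded modules $S_a,S_b$, let $K_{ab}$ be the product of $\kappa(i,z;i',z')\,\kappa(i',z';i,z)$ over the eigenvalues of $S_a$ and of $S_b$, counted with multiplicity. It is a rational function of the relative position, multiplicative under direct sums, and its order of vanishing is $(\beta_a,\beta_b)$.

An *abelian vacuum* consists of two pieces of data. The first is a point $S_\infty\oplus\bigoplus_aS_a$ of $\mathcal V(v)$, written as a sum of simples, at which no linear factor of any $K_{ab}$ vanishes. The second is a pair of numbers $u_a^\pm$ for each unframed summand, with

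$$u_a^+u_a^-=\prod_{b\ne a}K_{ab}^{-1},\tag{2.1}$$

where $b=\infty$ is included. This is the one-loop relation of [3] for the unbroken $U(1)$ acting on $S_a$.

For a set $\Gamma$ of unframed summands with sum $S_\Gamma$, an unframed dimension vector $p$, and $f\in\mathbb C[\mathcal V(p)]$, define

$$u_\Gamma^\pm=\prod_{a\in\Gamma}u_a^\pm\prod_{\{a,b\}\subset\Gamma}K_{ab},\qquad M^\pm_{p,f}=\sum_{\dim S_\Gamma=p}f(S_\Gamma)\,u^\pm_\Gamma.\tag{2.2}$$

**Definition.** The chiral ring $\mathcal R(Q)$ is the algebra of functions on the set of abelian vacua generated by $\mathbb C[\mathcal V(v)]$ and all $M^\pm_{p,f}$. The moduli space is $\mathcal M(Q)=\operatorname{Spec}\mathcal R(Q)$.

A generator is a *Coulomb operator* if it depends on the modules only through the eigenvalues of $\phi$. Coulomb operators make sense when the $S_a$ are replaced by arbitrary graded dimension vectors, which we call *clusters*.

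Suppose $h\in\mathcal M_H$ admits a grading, and its distinct unframed simple summands have multiplicities $k_j$. By (H2), the kernel $K$ between different simples has no zeros. Between two copies of one simple it is an even function whose only possible zero is a double zero at the origin. Up to signs, which only rescale operators, these are therefore the kernels of a quiver with masses and gauge group $\prod U(k_j)$. This is the *residual theory* $Q_h$.

### 2.3 Fluxes

A flux assigns an integer $\lambda_a$ to each summand, with $\lambda_\infty=0$. Let $d_a$ be the total dimension of $S_a$, and put

$$u^\lambda=\prod_{k\ge1}u^+_{\{\lambda\ge k\}}u^-_{\{\lambda\le-k\}},\qquad \|\lambda\|=\sum_{\{a,b\}}d_ad_b\,|\lambda_a-\lambda_b|,$$

with $\infty$ included in the sum. Every operator has a unique expansion $\sum c_\lambda u^\lambda$ with $c_\lambda$ independent of the $u_a^\pm$. Its *order* is the largest $\|\lambda\|$ that occurs. Its *symbol* is the collection of coefficients of that norm.

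Write $\|p\|$ for the norm of the flux $1_\Gamma$ when $\dim S_\Gamma=p$. The triangle inequality gives the following rule.

**(P)** A product $\prod_kM^{\pm}_{p_k,f_k}$ has order at most $\sum\|p_k\|$. The terms of that norm are those in which the sets $\Gamma_k$ of equal sign are nested and those of opposite sign are disjoint. Each such term equals $\prod_kf_k(S_{\Gamma_k})\,u^\lambda$.

We use the BFN construction through the next statement.

**(C)** ([4, §6], [18, Prop. 3.1]) When every cluster is a single eigenvalue, the Coulomb operators generate $\mathbb C[\mathcal M_C(Q)]$. This is a normal domain of dimension $2\sum v_i$. Its symbols are exactly the Weyl-invariant expressions $\sum c_\lambda(z)u^\lambda$ with polynomial coefficients. Every element of order at most $N$ is a sum of symmetric polynomials times products as in (P) with $\sum\|p_k\|\le N$.

The last two assertions restate the BFN filtration by dominant coweights, whose graded pieces are $\mathbb C[z]^{W_\lambda}$. Our norm strictly increases along the dominance order, and the level sets of $\lambda$ lie in a common chamber. This remains true when the nodes are given arbitrary positive weights, as they are in a residual theory. With masses, $\mathcal M_C$ is étale locally a massless Coulomb branch, so it is still normal.

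## 3 Mirror pairs and their moduli spaces

### 3.1 General Quivers

**Theorem 1.** *For every quiver and all $m,\zeta$, the Coulomb operators and the hypermultiplet traces define a finite morphism $\mathcal M\to\mathcal M_C\times\mathcal M_H$. The fibre of $\mathcal M\to\mathcal M_H$ over $h$ is $\mathcal M_C(Q_h)$ if $h$ admits a grading, and is empty otherwise.*

In particular, for $\zeta=0$ the fibre over the origin is $\mathcal M_C(Q)$.

### 3.2 ADE Quivers

Call a function on a variety *weakly regular* if it becomes regular after pullback by some finite surjection. This property is preserved by pullback under any morphism. A variety is *seminormal* if all its weakly regular functions are regular. Normal varieties and products of seminormal varieties are seminormal [19].

A dominant flux $\lambda$ of the gauge group is a decomposition $v=\sum_{k\in\mathbb Z}v^{(k)}$ with $v^{(0)}$ framed. The classical moduli space of the fields that stay massless in this flux is $\mathcal V_\lambda=\prod_k\mathcal V(v^{(k)})$.

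**Theorem 2.** *Let the gauge nodes form a finite or affine ADE diagram, the one-loop diagram included. For all flavors, masses and FI parameters, $\mathcal M$ is seminormal, and the symbol gives an isomorphism $\operatorname{gr}\mathcal R\cong\bigoplus_\lambda\mathbb C[\mathcal V_\lambda]$.*

At $m=\zeta=0$, give $\phi$ degree $2$ and $u^\pm_\Gamma$ degree $-(p,v-p)$. Then $u^\lambda$ has the usual monopole degree $2\Delta(\lambda)$. Hence, whenever the sum converges, the Hilbert series of the whole moduli space is

$$H(\mathcal M)=\sum_\lambda t^{2\Delta(\lambda)}\,\omega^\lambda\,H(\mathcal V_\lambda),\tag{3.1}$$

where $\omega$ denotes the topological fugacities. This is the formula proposed in [9], with reduced dressing rings.

### 3.3 Circular Quivers

Consider a cyclically oriented quiver with $n\ge1$ nodes, $w_i$ flavors at node $i$, and $\ell=\sum w_i\ge1$. We call it *good* if $w_i+v_{i-1}+v_{i+1}\ge2v_i$ for all $i$. Linear quivers are the case where some $v_i=0$.

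Extend $v,w$ periodically to $\mathbb Z$, and write $f''(i)=f(i+1)-2f(i)+f(i-1)$. Choose an integer function $G$ with $G''=w$ and put $F=G+v$. The quiver is good exactly when $F$ is convex, and we denote it by $(F,G)$. With the Legendre transform $f^*(j)=\max_i(ij-f(i))$, the mirror pair is

$$A=(F,G),\qquad B=(G^*,F^*).$$

This repackages the usual exchange of linking numbers [5, 6]. The B-model has $\ell$ nodes and $n$ flavors. The case $F=G+k$ is the third family of [2], and its subcase $n=1$ is the first.

The flavors of the unrolled quiver are labelled by $j\in\mathbb Z$, with flavor $j$ at node $p_j=G^*(j)-G^*(j-1)$. We remove the bifundamental masses by shifting the $\phi_i$. Then $\phi_{i+n}=\phi_i+\epsilon$ and $m_{j+\ell}=m_j+\epsilon$ for some $\epsilon$, which for $n=1$ is the adjoint mass. The mirror map is

$$\zeta_j=m_{j+1}-m_j,\qquad\text{so that}\qquad\sum_{j=1}^\ell\zeta_j=\epsilon.\tag{3.2}$$

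Nakajima and Takayama [6] construct an isomorphism $\Phi:\mathcal M_C(A)\to\mathcal M_H(B)$ for these parameters.

**Theorem 3.** *Let $A$ be a good circular quiver with arbitrary complex masses and no FI terms. Let $B$ be its mirror, with no masses and with FI parameters (3.2). Then $\Phi$ lifts to an isomorphism of affine varieties*

$$\mathcal M(A)\cong\mathcal M(B).$$

*At zero masses this isomorphism exchanges the two R-charges and exchanges the flavor and topological tori. The sums (3.1) for $A$ and $B$ therefore agree.*

## 4 The Quantum Moduli Space I: Fusion and Residual Theories

### 4.1 Fusion of Eigenvalues

Call a cluster $\beta$ *fusible* if the following holds, whatever the other clusters are. Every polynomial relation among Coulomb operators that is valid when the eigenvalues of $\beta$ move independently remains valid when they are bound into $\beta$. Frozen clusters attached to flavors give the embeddings of Muthiah and Weekes [14]. We also need moving clusters, loops and FI terms.

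**Lemma 1.** *A cluster $\beta$ is fusible in each of the following cases.*

*(a) $(\gamma,\beta-\gamma)<0$ for all $0<\gamma<\beta$.*

*(b) $\beta$ has connected support, is not a proper multiple of an isotropic root, and satisfies $(\beta,\alpha_i)\le0$ at every vertex with $\beta_i\ge2$.*

*(c) $\beta$ is a positive root and not a proper multiple of an isotropic root.*

*Proof.* We may treat $\infty$ as a $U(1)$ gauge node, and afterwards translate its eigenvalue to zero and discard the operators charged under it.

We give two moves that enlarge a cluster $\gamma$, labelled $0$, to a cluster $\Omega$. In each, the operators of the fused configuration are limits of those of unfused ones, so relations persist. The positions and the $u^+$ of all other clusters are kept fixed.

*First move.* Let $(\gamma,\alpha)<0$ for a vertex $\alpha$ of the covering quiver. Bring one eigenvalue $a$ to that vertex, so that $K_{0a}\to\infty$. Put $u_0^+=K_{0a}^{-1/2}$ and $u_a^+=UK_{0a}^{-1/2}$. By (2.1), all four of $u_0^\pm,u_a^\pm$ tend to zero, while $u^+_\Omega=U$ and $u^-_\Omega$ tends to its fused value. Only the sets $\Gamma$ containing both or neither of $0,a$ survive in (2.2).

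*Second move.* Let $(\alpha,\alpha)=2$ and $k=-(\gamma,\alpha)>0$. Bring $k$ eigenvalues to the vertex $\alpha$, with displacements $\xi_a$ equal to the roots of $P(\xi)=\xi^k-\eta^2$. Up to holomorphic units, $K_{0a}=\xi_a^{-k}$ and $K_{ab}=(\xi_a-\xi_b)^2$.

Put $u_a^+=\eta/P'(\xi_a)$. By (2.1), $u_a^-$ has the same form up to a unit. For $\Gamma\subset\{1,\dots,k\}$ this gives

$$u^\pm_\Gamma=\frac{\eta^{|\Gamma|}\cdot\text{unit}}{\prod_{a\in\Gamma,\ b\in\{1,\dots,k\}\setminus\Gamma}(\xi_a-\xi_b)},$$

where the unit is symmetric in $\Gamma$ and in its complement. When such terms are dressed and summed over all $\Gamma$ of one size, the poles cancel. The sum is $O(\eta^{|\Gamma|})$.

Now choose $u_0^+$ so that $u^+_\Omega=U$. The terms containing $0$ are handled by the identity

$$u^\pm_{\Omega\setminus\Gamma}=u^\pm_\Omega\,u^\mp_\Gamma\prod_{a\in\Gamma,\ b\notin\Omega}K_{ab},$$

which follows from (2.1). As $\eta\to0$, only the sets containing all or none of $\Omega$ survive. This fuses the reflected vector $\gamma+k\alpha$.

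In case (a), every $0<\gamma<\beta$ has a vertex $\alpha\le\beta-\gamma$ with $(\gamma,\alpha)<0$. The first move therefore builds $\beta$.

In case (b), write $\gamma_i=t_i\beta_i$ and use the identity of Kac [20]:

$$(\gamma,\beta-\gamma)=\sum_it_i(1-t_i)\beta_i(\beta,\alpha_i)+\tfrac12\sum_{i\ne j}(\alpha_i,\alpha_j)\beta_i\beta_j(t_i-t_j)^2.$$

Every term is nonpositive. If all vanish, then $t_i$ is a constant in $(0,1)$ and $(\beta,\alpha_i)=0$ on the support. This makes $\beta$ a proper multiple of an isotropic root. So (b) implies (a).

In case (c), $\beta$ is obtained by increasing reflections from a single vertex or from a vector satisfying (b) [20]. Apply the second move. ∎

### 4.2 Proof of Theorem 1

The *type* $\tau$ of an abelian vacuum is the list of graded dimensions of its summands, up to position. There are finitely many types, since simples have connected support.

Let $Q_\tau$ be the quiver with kernels $K_{ab}$ that has a $U(k)$ node for each rigid unframed simple of multiplicity $k$ and a $U(1)$ node for each other unframed summand. Put

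$$P_\tau=N(\beta_\infty)\times\prod_aN(\beta_a)\times\mathcal M_C(Q_\tau).$$

This variety is normal, and a dense subset of it parametrizes the abelian vacua of type $\tau$. By (2.2), each generator of $\mathcal R$ is a sum of Coulomb operators of $Q_\tau$ with coefficients regular on the factors $N(\beta)$. Hence $\mathcal R\subset\prod_\tau\mathbb C[P_\tau]$.

By (H2) and Lemma 1(c), the Coulomb operators define a homomorphism $\mathbb C[\mathcal M_C(Q)]\to\mathbb C[\mathcal M_C(Q_\tau)]$. We show that it is finite.

By (P) and (C), the associated graded of either ring consists of the Weyl invariants of a finitely generated ring $\bigoplus_\lambda\mathbb C[z]u^\lambda$. In that ring $u^\lambda u^\mu=u^{\lambda+\mu}$ if the norms add, and $u^\lambda u^\mu=0$ otherwise. On symbols, the homomorphism restricts $z$ to the cluster locus and keeps only the fluxes that are constant on clusters and zero on $S_\infty$. This is surjective before taking invariants, so it is finite afterwards. The filtered map is then finite too.

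With (H1), it follows that $P_\tau\to\mathcal M_C\times\mathcal M_H$ is finite. So $\mathcal R$ is a finite module over $\mathbb C[\mathcal M_C\times\mathcal M_H]$, and $\bigsqcup P_\tau\to\mathcal M$ is a finite surjection. In particular, every $h$ in the image of $\mathcal M$ admits a grading.

Fix such an $h$. By (H1), traces of the form $\operatorname{tr}(g\phi^k)$ on $S_\Gamma$ give the power sums of the positions of each simple of $h$ separately. Hence the restriction of $\mathcal R$ to the abelian vacua over $h$ is exactly $\mathbb C[\mathcal M_C(Q_h)]$. This embeds $\mathcal M_C(Q_h)$ as a closed subvariety of the fibre.

Conversely, every point of the fibre comes from a point of some $P_\tau$ over $h$. There each $S_a$ is a sum of simples of $h$, so it is a cluster for $Q_h$. By (H2) this cluster satisfies Lemma 1(a). All relations of $\mathcal M_C(Q_h)$ therefore hold at the point. ∎

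## 5 The Quantum Moduli Space II: Gluing and the Monopole Formula

In this section $Q$ is of finite or affine ADE type. We recall its unframed graded simples [17, 21].

They are all rigid unless $Q$ is affine, $\zeta\cdot\delta=0$, and the masses of the arrows between gauge nodes can be shifted away. Here $\delta$ is the minimal imaginary root. In the exceptional case we make that shift. The non-rigid simples then form the complement of a finite set in the surface $N(\delta)$, and $\phi$ is a scalar on each. The rigid ones are the constituents of the remaining points. Every function on $N(\delta)$ is the trace of a combination of loops at an extending node.

### 5.1 The Classical Moduli Space

**Lemma 2.** *The varieties $\mathcal V(v)$, framed or not, are seminormal.*

*Proof.* Let $\Sigma$ be a finite set containing $0$ and all eigenvalues of framed simples of dimension at most $v$. Put $\chi(z)=\prod_{\sigma\in\Sigma}(z-\sigma)$. Call a simple summand *moving* if it has an eigenvalue outside $\Sigma$.

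For every dimension vector up to $v$, let $\mathcal V^0\subset\mathcal V^1\subset\mathcal V$ be the closed loci with no moving summand and with no moving non-rigid summand. Spectral projectors on $\mathcal V^0$ are polynomials in $\phi$, so $\mathcal V^0$ is a disjoint union of varieties $N(\beta)$ and is normal.

Each of the two inclusions, say $\mathcal V'\subset\mathcal V''$, adds summands from finitely many normal families $Z$. Let $J\subset\mathbb C[Z]$ be the ideal of the members that are not moving simples. We claim that every element of $J$ is given by a trace that vanishes on $\mathcal V'$ and on the other families.

- For $\mathcal V^0\subset\mathcal V^1$, $Z=\mathbb C$ is the line of positions of a rigid simple. Take $\operatorname{tr}(g\,j(\phi))$ with $j\in(\chi)$, where $g$ acts on this simple as a rank-one projector commuting with $\phi$ and kills the other rigid simples. These traces span $J$.
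- For $\mathcal V^1\subset\mathcal V$, $Z=N(\delta)\times\mathbb C$. Take $\operatorname{tr}(g\,j(\phi))$ with $j\in(\chi)$ and $g$ a combination of loops at the extending node that vanishes at the non-simple points.

Assume $\mathcal V'$ is seminormal, and let $f$ be weakly regular on $\mathcal V''$. Suppose $f$ vanishes at all points with fewer than $k$ added moving summands, starting with $k=0$.

For each choice of $k$ families, the pullback of $f$ to $\mathcal V'\times Z_1\times\dots\times Z_k$ is regular, where $\mathcal V'$ has the complementary dimension. It is symmetric in equal families and lies in $\mathbb C[\mathcal V']\otimes J_1\otimes\dots\otimes J_k$. Write its first tensor factor as a polynomial in traces, and call the result $\tilde f$. Define

$$f_k(S)=\sum_\Gamma\tilde f(S\ominus S_\Gamma;\,S_\Gamma),$$

where $\Gamma$ runs over sets of $k$ added moving summands of $S$.

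A trace on $S\ominus S_\Gamma$ is the trace on $S$ minus the trace on $S_\Gamma$. Since each $J$ is an ideal, $f_k$ is a polynomial in traces on $S$ and in power sums of elements of the ideals $J$. By the claim, $f_k$ is regular on $\mathcal V''$. It agrees with $f$ at all points with at most $k$ added moving summands.

Subtract $f_k$ and increase $k$. After finitely many steps the remainder is zero. ∎

### 5.2 Proof of Theorem 2

Let $f$ be weakly regular on $\mathcal M$. It is regular on each normal variety $P_\tau$. Let $N$ be the largest of its orders there.

Fix a dominant flux $\lambda$ of norm $N$. For each type $\tau$ and each flux on its summands that induces $\lambda$, the corresponding coefficient of $f$ is regular in the moduli and polynomial in the positions, by (C). These parameter spaces together map finitely onto $\mathcal V_\lambda$. We claim that the coefficients descend to a function on $\mathcal V_\lambda$.

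Fix $h\in\mathcal M_H$. On the normal fibre $\mathcal M_C(Q_h)$, the function $f$ is regular of order at most $N$. By (C) and section 4.2, it agrees there with an element $f_h\in\mathcal R$ built from products with $\sum\|p_k\|\le N$. So $f$ and $f_h$ have the same coefficients at all parameters over $h$. By (P), the coefficients of $f_h$ of norm $N$ are functions on $\mathcal V_\lambda$. This proves the claim.

The symbol of $f$ is thus weakly regular on $\mathcal V_\lambda$, and so regular by Lemma 2.

Traces are additive. Hence $\mathbb C[\mathcal V_\lambda]$ is generated by traces on the whole module and on its parts of flux $\ge k$ and $\le-k$, for $k\ge1$. By (P), every regular function on $\mathcal V_\lambda$ is therefore the symbol of an element of $\mathcal R$ whose symbol vanishes on the other flux sectors.

Subtracting such elements lowers the order of $f$. Induction gives $f\in\mathcal R$. The same argument shows that the symbols of order $N$ are exactly $\bigoplus_{\|\lambda\|=N}\mathbb C[\mathcal V_\lambda]$. ∎

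## 6 Duality for Circular Quivers

We will cover $\mathcal M(A)$ and $\mathcal M(B)$ by the same varieties and show that the two covers identify the same points. Seminormality then gives Theorem 3.

### 6.1 The A Model

When $\epsilon=0$, define the surfaces

$$X:\ u^+u^-=\prod_{j=1}^\ell(z-m_j),\qquad Y:\ u^+u^-=z^n.$$

For each mass value $s$, let $x_s=(0,0,s)\in X$. The unframed simples of $A$ are the *trivial* ones, at single nodes with all arrows zero, and, if $\epsilon=0$, the points of $Y\setminus0$.

At $\epsilon=0$ a cluster $\delta$ has $K=1$ with every unframed cluster, so by (2.1) its variables describe a point of $X$. Lemma 1 gives addition maps

$$\mathcal M_C(F-r,G)\times X^r\to\mathcal M_C(F,G),\qquad(c,x_1,\dots,x_r)\mapsto c+\textstyle\sum x_k.$$

Group the flavors into *classes* $\{j:m_j=s\}$. Let $k_s(j)$ be the signed number of members of class $s$ in $(0,j]$. Normalize $G^*(0)=0$ and put

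$$G_s(i)=\sum_{m_j=s,\ j\ge1}(i-p_j)_++\sum_{m_j=s,\ j\le0}(p_j-i)_+.$$

Then $G=\sum_sG_s$ and $G^*(j)=\sum_sG_s^*(k_s(j))$. For $\epsilon\ne0$ each class is finite, and $G_s^*$ is defined on a finite interval. In that case products and direct sums over $s$ are taken modulo $\epsilon$.

A *pattern* is a family of convex integer functions $E_s\ge G_s$ with $E=\sum_sE_s\le F$, such that the numbers $(E_s-G_s)(i)$ are the multiplicities at $(i,s)$ of a framed graded dimension vector $\beta$. There are finitely many patterns. Since $(\beta,\alpha_{i,s})=-E_s''(i)$, every framed graded simple of $A$ has a pattern, by (H2).

For any pattern, $\beta$ has connected support. Otherwise some $E_s-G_s$ would be positive and convex on an interval without flavors and zero just outside it. So Lemma 1(b) applies, and gives a closed embedding

$$\mathcal M_C(F,E)\subset\mathcal M_C(F,G).$$

The theory $(F,E)$ has $E_s''(i)$ flavors of mass $s$ at node $i$. By the same argument these subvarieties decrease as the $E_s$ increase. Since $u^\pm=0$ at $x_s$, adding $x_s$ is the embedding that raises $E_s$ by one.

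### 6.2 The B Model

Between consecutive members of class $s$ lies an interval $\{j:k_s(j)=k\}$ of the unrolled B-quiver. It supports a simple module $R_{s,k}$ with one-dimensional spaces and arrows obeying $C_jD_j=s-m_j$. The unframed simples of $B$ are the $R_{s,k}$ and, if $\epsilon=0$, the points of $X$ other than the $x_s$ [21]. A point of $X$ is the module with $C_jD_j=z-m_j$, $u^+=\prod C_j$ and $u^-=\prod D_j$. The point $x_s$ is the sum of the $R_{s,k}$ over one period.

For a pattern put

$$\widehat E(j)=\sum_sE_s^*(k_s(j)),\qquad R_E=\bigoplus_{s,k}R_{s,k}^{\oplus(G_s^*-E_s^*)(k)},$$

with each simple listed once. Then $\dim R_E=G^*-\widehat E$.

Simples of different classes are orthogonal, and those of one class form a circular or linear diagram. If $\beta$ is the framed vector $\widehat E-r-F^*$, then

$$(\beta,\dim R_{s,k})=-\sum_{k_s(j)=k}\widehat E''(j)=-(E_s^*)''(k).\tag{6.1}$$

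So the residual theory of class $s$ is $(G_s^*,E_s^*)$, which is the mirror of $(E_s,G_s)$.

**Lemma 3.** *(a) Every point of $\mathcal M_H(B)$ is the sum of a framed simple, a module $R_E$, and $r$ points of $X\setminus\{x_s\}$, for a pattern with $E+r\le F$.*

*(b) For any pattern, $\dim\mathcal M_H(\widehat E,F^*)\le\dim\mathcal M_C(F,E)$.*

Here $\mathcal M_H(\widehat E,F^*)$ has ranks $\widehat E-F^*$ and the flavors and FI parameters of $B$.

*Proof.* Suppose the $E_s^*$ are convex and $\widehat E''(j)<0$. Then $j$ and $j+1$ lie in different classes. Exchanging them periodically exchanges two increments of $\widehat E$, which is the Weyl reflection at node $j$.

The increments grow by $n$ over a period, so finitely many exchanges sort them. The sorted function is convex and has the form $\sum_sE_s^*(k_s'(j))$ with $\sum_sk'_s(j)=j$. In its Legendre transform all summands attain their maxima at the same $j$, so the transform is $\sum E_s=E$. Thus $\widehat E-F^*$ and $E^*-F^*$ are Weyl conjugate framed vectors.

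For (a), define $E_s^*$ from the multiplicities of the $R_{s,k}$. It is convex by (6.1) and (H2). The dimension of the framed simple is a positive root, and it stays positive under reflections at gauge nodes. So $E^*-r\ge F^*$, which is equivalent to $E+r\le F$.

For (b), let $\beta$ be the framed vector $\widehat E-F^*$. Consider a stratum with $r$ points of $X$ and total unframed dimension $\gamma$. We have $(\beta,\gamma)\le-rn$ by (6.1), and $(\gamma,\gamma)\ge0$. The stratum therefore has dimension

$$2-(\beta-\gamma,\beta-\gamma)+2r\le2-(\beta,\beta).$$

By Weyl invariance, the right side is the dimension of $\mathcal M_H(E^*,F^*)$ at generic FI parameters. This equals $\dim\mathcal M_C(F,E)$ by [6]. ∎

### 6.3 Higgsing and Direct Sums

We recall the construction of $\Phi$ in [6], with signs adapted to our conventions.

Take a path in $\mathbb Z^2$ with unit steps to the right and upward, periodic under translation by $(n,\ell)$. At each of its points put a vector space of dimension

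$$d(i,j)=F(i)+G^*(j)-ij,$$

with an endomorphism $\mathsf B$ that increases by $\epsilon$ over a period. A step from $V_-$ to $V_+$ carries the following data.

- A horizontal step carries $\mathsf A:V_-\to V_+$, $I:\mathbb C\to V_+$ and $J:V_-\to\mathbb C$, with $\mathsf B_+\mathsf A-\mathsf A\mathsf B_-+IJ=0$. No nonzero $\mathsf B_-$-invariant subspace lies in $\ker\mathsf A\cap\ker J$. No proper $\mathsf B_+$-invariant subspace contains $\operatorname{im}\mathsf A+\operatorname{im}I$.
- The vertical step from $j-1$ to $j$ carries $C:V_-\to V_+$ and $D:V_+\to V_-$, with $\mathsf B_-=m_j+DC$ and $\mathsf B_+=m_j+CD$.

The bow variety is the affine quotient of these data by changes of basis. The torus $(\mathbb C^*)^n$ rescales the pairs $(\mathsf A,I)$. We use four results of [6, §§2, 6, 7].

**(B1)** On the path $G(i)+G^*(j)=ij$, the bow variety is equivariantly isomorphic to $\mathcal M_C(F,G)$. Except when $n=1$ and $\epsilon=0$, the generic coordinates are as follows. The $z_a$ are the eigenvalues of $\mathsf B$. If $\pi_a$ is the spectral projector, $u_a^+$ is $J\pi_aC\cdots CI$ times a constant depending only on the node.

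**(B2)** On the path $F(i)+F^*(j)=ij$, the maps $\mathsf A$ are invertible and the bow variety is $\mathcal M_H(B)$.

**(B3)** Flipping a corner of the path induces an equivariant isomorphism. It is given by a cokernel construction, and so commutes with adding summands that have $I=J=0$. On such a summand with one-dimensional spaces it preserves $\mathsf B$, and preserves the product of all $\mathsf A$ and $C$ over a period up to sign.

**(B4)** A point of a bow variety is equivalent to the collection of its blocks on the generalized eigenspaces of $\mathsf B$. The off-diagonal blocks of $\mathsf A$ are recovered from the horizontal equation.

**Lemma 4.** *After composing $\Phi$ with a torus element, the following hold.*

*(a) If $\epsilon=0$, there are closed embeddings $\Phi_r$ with $\Phi(c+\sum_{k=1}^rx_k)=\Phi_r(c)\oplus x_1\oplus\dots\oplus x_r$.*

*(b) For every pattern, $\Phi(\mathcal M_C(F,E))=\mathcal M_H(\widehat E,F^*)\oplus R_E$.*

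*Proof.* If $n=1$ and $\epsilon=0$, both sides of $\Phi$ are $\mathrm{Sym}^vX$. A pattern places $E_s-G_s$ points at $x_s$, and both claims are immediate. We exclude this case from now on.

(a) Approach a generic cluster $\delta$ with one eigenvalue $z+t\omega_i$ at each node, the $\omega_i$ distinct, and with $u_i^+=tc_i$. On nonempty proper subsets of the cluster, $u_\Gamma^\pm=O(t)$. On the whole cluster, $u^+$ has a finite nonzero limit. So this family converges to the point $c+x$.

In the bow datum take $\mathsf B$ diagonal and $C=1$. Take the components of $I$ and $J$ on these eigenvectors of size $t^{1/2}$. The entries of $\mathsf A$ are $I_{a'}J_a/(z_a-z_{a'})$. Those inside the cluster have finite nonzero limits, and those between the cluster and the rest tend to zero.

The limit is a direct sum. One summand is the datum of $c$, up to a fixed torus element. The other has one-dimensional spaces, $\mathsf B=z$, $I=J=0$, and period product equal to a fixed multiple of $u^+$. The same limit applies to $r$ clusters at once.

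Now apply (B3), and remove the fixed multiple by rescaling one pair $(C_j,D_j)$ by inverse constants. This proves (a) on a dense set, and hence everywhere. Up to a torus element, $\Phi_r$ is the isomorphism of [6] for $(F-r,G)$.

(b) Let $c$ be a generic point of $\mathcal M_C(F,E)$. For polynomials $t_i$ that do not vanish on the spectrum, multiply $\mathsf A$ and $I$ on entering node $i$ by $t_i(\mathsf B)$. By (B1), this multiplies the dressing of $M^\pm_{p,f}$ by $\prod_{a\in\Gamma}t_{i(a)}(z_a)^{\pm1}$.

Choose $t_i=1$ at the moving eigenvalues of $c$, and $t_i$ constant to high order at each frozen eigenvalue. The point $c$ is then fixed. By (B4), its block at each eigenvalue $s$ is fixed by the torus.

In that block the vertical steps of the other classes have invertible $C$ and $D$, and can be erased. What remains is a point of the massless Coulomb branch $\mathcal M_C(E_s,G_s)$. For $\epsilon\ne0$ this is a linear quiver, which we regard as a circular one with a long period. There is at most one torus-fixed point with a given spectrum, because all $M^\pm_{p,f}$ with $p\neq0$ vanish there.

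We can construct such a point. The function $E_s(i)+E_s^*(k)-ik$ vanishes along a path, so by (B3) its bow variety is a single point $T$. Invariance under rescaling $\mathsf B-s$ shows that $\mathsf B$ has only the eigenvalue $s$ on $T$. Regard $R_{s,k}$ as a bow datum with $\mathsf B=s$, $\mathsf A=1$ and $I=J=0$. Then

$$T\oplus\bigoplus_kR_{s,k}^{\oplus(G_s^*-E_s^*)(k)}$$

is torus-fixed and has the dimensions and spectrum of the block. So it equals the block.

Since $I=J=0$ on the $R_{s,k}$, the off-diagonal blocks of $\mathsf A$ vanish on them. They are therefore summands of the whole datum. By (B3), $\Phi(c)$ contains $R_E$ as a summand, which proves the inclusion $\subset$. The right side is irreducible by (H2), and Lemma 3(b) forces equality. ∎

### 6.4 The Mirror Isomorphism

**The common cover.** Let $E+r\le F$, with $r=0$ if $\epsilon\ne0$. Apply Lemma 4(b) with one $E_s$ raised by $r$, and then apply Lemma 4(a) with all $x_k=x_s$. This shows that $\Phi_r$ identifies $\mathcal M_C(F-r,E)$ with $\mathcal M_H(\widehat E-r,F^*)\oplus R_E$.

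Next let $\bar E_s$ be the pointwise maximum of $E_s$ over all patterns. It is convex. Lemma 4 for the massless quiver $(G_s^*,\bar E_s^*)$ gives one isomorphism $\Psi_s$ that restricts, for every pattern, to

$$\mathcal M_C(G_s^*,E_s^*)\cong\mathcal M_H(E_s,G_s).$$

Up to trivial summands, $\Psi_s$ turns the addition of $y\in Y$ into the direct sum with $y$.

Define

$$P(E,r)=\prod_s\mathcal M_H(E_s,G_s)\times\mathcal M_H(\widehat E-r,F^*)\times(X\times Y)^r,$$

with points $((h_s),c,(x_k,y_k))$. Each factor has a meaning in both models:

| Factor | A-model | B-model |
|---|---|---|
| $h_s$ | Higgs | Coulomb, $\mathcal M_C(G_s^*,E_s^*)$ |
| $c$ | Coulomb, $\mathcal M_C(F-r,E)$ | Higgs |
| $x_k\in X$ | Coulomb | Higgs |
| $y_k\in Y$ | Higgs | Coulomb |

*Table 1: The factors of a mixed branch in the two models*

Decompose each $h_s$ into a framed simple $S_s$, points of $Y\setminus0$, and trivial summands. To a point of $P(E,r)$ attach the triple

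$$\big((S_s),\ h^B,\ \Xi\big).\tag{6.2}$$

Here $h^B=c\oplus R_E\oplus\bigoplus_kx_k$ is a point of $\mathcal M_H(B)$. The multiset $\Xi$ consists of the pairs $(x_k,y_k)$ with $y_k\ne0$, and a pair $(x_s,y)$ for each point $y\ne0$ in $h_s$.

**The map to $\mathcal M(A)$.** Let $h^A$ be the sum of the $h_s$ (joined at $\infty$), the $y_k$ and trivial summands. By Theorem 1, its fibre is a product. There is a symmetric power of $X$ for each $y\ne0$ in $h^A$, and one factor $\mathcal M_C(F-|\Xi|,E')$, where $E'$ is the pattern of $(S_s)$. Define $\pi_A$ by taking $\Xi$ in the symmetric powers and

$$c_0=c+\sum_{y_k=0}x_k$$

in the last factor.

Since $u^\pm=0$ at $x_s$, the monopole operators at this point are given by (2.2), with $\Gamma$ drawn from the eigenvalues of $c$ and the $r$ pairs $(x_k,y_k)$. The classical traces are additive. So $\pi_A$ is a morphism. It is surjective on $\bigsqcup P(E,r)$, as one sees by taking $E=E'$ and $r=|\Xi|$.

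By Lemma 4, $\Phi(c_0+\sum_{(x,y)\in\Xi}x)=h^B$. Given $\Xi$, the points $c_0$ and $h^B$ therefore determine each other. Also $(S_s)$ and $\Xi$ determine $h^A$. Hence the fibres of $\pi_A$ are exactly the level sets of (6.2).

**The map to $\mathcal M(B)$.** By Theorem 1 and Lemma 3(a), the fibre over $h^B$ is also a product. There is a symmetric power of $Y$ for each $x\notin\{x_s\}$ in $h^B$, and a factor $\mathcal M_C(G_s^*,\tilde E_s^*)$ for each class, where $\tilde E$ is the pattern of $h^B$.

The signs in this identification can be chosen independently of $h^B$. In a massless theory of total dimension $v$, relation (2.1) reads

$$u_a^+u_a^-=(-1)^{\langle\beta_a,v-\beta_a\rangle}\prod_{b\neq a}(z_a-z_b)^{-(\beta_a,\beta_b)},$$

and kernels between orthogonal simples equal $(-1)^{\langle\beta_a,\beta_b\rangle}$. So $u_\Gamma^\pm$ in $B$ differs from the product of its counterparts in the theories $(G_s^*,\bar E_s^*)$ by a fixed sign depending only on the charges of $\Gamma$. Adding $\delta$ does not change this sign.

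Define $\pi_B$ as follows. In the factor belonging to $x$, take the points $y_k$ with $x_k=x$, completed by copies of $0\in Y$. In the factor of class $s$, take $h_s+\sum_{x_k=x_s}y_k$.

The unframed summands of $c$ then lie at $\phi=0$ and contribute no monopole terms. The operators are again given by (2.2), with $\Gamma$ drawn from the eigenvalues of the $h_s$ and the $r$ pairs. So $\pi_B$ is a morphism, and it is surjective by Lemma 3(a).

Given $h^B$, the points in the symmetric powers record exactly the part of $\Xi$ with $x\notin\{x_s\}$. Under $\Psi_s$, the point of class $s$ becomes $h_s\oplus\bigoplus_{x_k=x_s}y_k$. This records exactly $S_s$ and the part of $\Xi$ over $x_s$. Hence the fibres of $\pi_B$ are also the level sets of (6.2).

**Proof of Theorem 3.** Both $\pi_A$ and $\pi_B$ are finite. Indeed, the composite of each with the map to $\mathcal M_C\times\mathcal M_H$ is the product of a direct sum map and a fusion map, and these are finite by (H1) and section 4.2.

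By Theorem 2, $\mathcal R(A)$ is the ring of regular functions on $\bigsqcup P(E,r)$ that are constant on the fibres of $\pi_A$. The same holds for $\mathcal R(B)$ and $\pi_B$. The fibres coincide, so $\mathcal R(A)=\mathcal R(B)$. The formula $\Phi(c_0+\sum x)=h^B$ shows that this isomorphism lifts $\Phi$. The torus element of Lemma 4 acts on $\mathcal M(B)$ and can be undone.

At zero masses there is one class and $\bar E=F$. The isomorphism then lifts both $\Phi$ and $\Psi^{-1}$, which respect the tori.

They also respect the R-gradings. The transition (B3) is equivariant for scaling up to a cocharacter of the torus, by its defining formulas (see also [22]). By (B1) and (B2), the two gradings therefore differ by a cocharacter. Both Hilbert series are invariant under inversion of the torus fugacities, so this cocharacter acts trivially.

Finally, an action of a connected group has at most one lift along a finite morphism of reduced varieties. So the isomorphism $\mathcal M(A)\cong\mathcal M(B)$ is equivariant. ∎

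## 7 The $U(k)$ Gauge Theories

Take $U(k)$ with a massless adjoint and $\ell$ flavors, of which $\ell_s$ have mass $s$. By Theorem 1, a point of $\mathcal M$ consists of:

- a smooth framed $SU(\ell_s)$ instanton of charge $k_s\ge0$ for each $s$;
- $k-\sum k_s$ unordered points of $X\times\mathbb C^2$.

An instanton of class $s$ that shrinks at $y\in\mathbb C^2$ becomes the point $(x_s,y)$. The finite map

$$\bigsqcup_{(k_s)}\ \mathrm{Sym}^{k-\sum k_s}(X\times\mathbb C^2)\times\prod_s\overline{\mathcal M}_{k_s}(SU(\ell_s))\longrightarrow\mathcal M$$

makes exactly these identifications, and by Theorem 2 they determine the ring.

The products on the left are the branches that [2] inferred by assuming the duality. They need not embed in $\mathcal M$, because a small instanton can be exchanged with a point over $x_s$. For $\ell=1$ there are no smooth instantons of positive charge, and $\mathcal M=\mathrm{Sym}^k\mathbb C^4$.

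At zero masses the sum (3.1) can be evaluated. Each nonzero value of the flux contributes symmetric powers of $\mathbb C^3$. By the proof of Lemma 2, the part of flux zero contributes a Higgs branch ring times symmetric powers of the ideal $z\,\mathbb C[\mathbb C^2\times\mathbb C]$. Since $H(\mathbb C^2/\mathbb Z_\ell)=\sum_{\lambda\in\mathbb Z}t^{\ell|\lambda|}\omega^\lambda/(1-t^2)$, we obtain

$$\sum_kq^kH(\mathcal M_k)=\mathrm{PE}\Big[q\,\big(H(\mathbb C^2/\mathbb Z_\ell)-1\big)H(\mathbb C^2)\Big]\ \sum_kq^kH\big(\overline{\mathcal M}_k(SU(\ell))\big),$$

where PE is the plethystic exponential. By Theorem 3, the same series counts the chiral operators of the mirror $U(k)^\ell$ theories.

## 8 Discussion

The definition of $\mathcal M$ extends the abelianization rule of [3] to mixed branches. Like the BFN construction, it is a mathematical definition motivated by the physics and is not derived from a path integral. It describes the reduced chiral ring. Nilpotent chiral operators, hyperkähler metrics, and real masses and FI terms are outside its scope.

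Theorems 1 and 2 allow masses and FI terms together. Theorem 3 covers the deformations studied in section 5 of [2], with masses on one side and FI terms on the other. We have not proved the mirror isomorphism when both kinds are present in one model.

The $Sp(k)$ family of [2] is not settled here. Theorems 1 and 2 apply to its B-model, which is an affine $D_n$ quiver. Its A-model has no nonzero minuscule fluxes, so (2.2) would have to be replaced by dressed operators that include monopole bubbling.
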